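\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Nowhere-zero 3-flows in nilpotently vertex-transitive graphs: a greedy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Zhang and Zhou that a graph of valency at least four with a nilpotent vertex-transitive group of automorphisms has a nowhere-zero $3$-flow. The main step is a greedy construction of such a flow in any graph of minimum valency at least four with an involutory automorphism sending each vertex to a neighbor.
\end{abstract}

\section{Introduction}
\label{sec:int}

Throughout, groups and graphs are finite, and a graph may have parallel edges but has no loops. The vertex set of a graph $G$ is written $V(G)$, and the \emph{valency} of a vertex is the number of edges at it. A \emph{nowhere-zero $3$-flow} of $G$ gives each edge a direction and a value in $\{\pm1,\pm2\}$ so that, at every vertex, the values on the outgoing edges have the same sum as those on the incoming edges.

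According to a conjecture of Tutte, such a flow exists whenever $G$ is $4$-edge-connected. Thomassen \cite{Th2012} showed that edge-connectivity eight is enough, and Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ2013} lowered eight to six.

By a theorem of Mader \cite{M1971}, the edge-connectivity of a connected vertex-transitive simple graph equals its valency, so the conjecture applies to these graphs from valency four onwards. Poto\v cnik, \v Skoviera and \v Skrekovski \cite{PSS2005} settled the case of Cayley graphs on abelian groups, and N\'an\'asiov\'a and \v Skoviera \cite{NS2009} that of Cayley graphs on nilpotent groups. Further families of Cayley graphs are treated in \cite{AK2026a,AK2026b,ZZsuper}, and graphs with a solvable arc-transitive group in \cite{LZ2016}.

Following Zhang and Zhou \cite{ZZnil}, call $G$ \emph{nilpotently vertex-transitive} if some nilpotent group of automorphisms of $G$ is transitive on $V(G)$. Our purpose is to give a simpler proof of their main theorem. Their convention for vertex-transitive graphs is the same as ours: parallel edges are allowed and loops are not.

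\begin{theorem}[{\cite[Theorem 1.1]{ZZnil}}]
\label{nil}
If $G$ is a nilpotently vertex-transitive graph of valency $d\geq4$, then $G$ has a nowhere-zero $3$-flow.
\end{theorem}

Zhang and Tao \cite{ZT2022} extended this theorem to direct products of a $2$-group and a group of odd order. Our proof covers their extension as well (see Remark~\ref{rem}).

As in \cite{NS2009,ZZnil}, we use induction and factor out a central involution $\lambda$. The difficulty lies in the case where $\lambda$ sends each vertex to a neighbor. There the proof in \cite{ZZnil} examines vertex stabilizers, the Frattini subgroup and double cosets in order to find a union of circular and M\"obius ladders. It relies on a theorem about such unions \cite[Theorem 3.4]{ZZsuper} and on the result for Cayley graphs \cite[Theorem 4.3]{NS2009}. We show in Lemma~\ref{key} that this case needs no symmetry other than $\lambda$ itself, and that one pass through a spanning tree settles it. We use no result from those papers, and no theorem on flows in highly edge-connected graphs.

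Lemma~\ref{key} generalizes \cite[Theorem 3.3]{NS2009}, which deals with Cayley graphs having a central involution among their generators. For Cartesian products with $K_2$ it follows from work of Shu and Zhang \cite{SZ2005}, and for twisted products (Cartesian bundles) nowhere-zero $4$-flows were found by Rollov\'a and \v Skoviera \cite{RS2012}. Its proof combines two known devices. One is the use of orientations reversed by an involution, as in the theory of signed graphs \cite{Za1991}. The other is the folklore method of correcting vertices one at a time along a spanning tree; see \cite{LMSS2026} for a parity version in which, as here, a leaf is prepared in advance.

Section~\ref{sec:prep} recalls some textbook facts and describes the quotient of a graph by an involution. Lemma~\ref{key} is proved in Section~\ref{sec:tech}, and Theorem~\ref{nil} is deduced in Section~\ref{sec:pf}.

\section{Preparations}
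\label{sec:prep}

A nilpotent group of even order has a central involution, because its Sylow $2$-subgroup is a direct factor and has nontrivial center \cite[Sections 1.6 and 5.2]{R1995}. Apart from this, all we need about nilpotent groups is that their homomorphic images are nilpotent.

When some or all edges of a graph have been oriented, let $\partial(v)$ be the number of oriented edges leaving $v$ minus the number entering $v$. An orientation of all the edges is a \emph{modulo $3$-orientation} if $\partial(v)\equiv0\pmod 3$ for every vertex $v$. The next lemma is a special case of a classical theorem of Tutte (see \cite[Theorem 21.3]{BM2008}). We recall a standard proof.

\begin{lem}
\label{tutte}
A graph with a modulo $3$-orientation has a nowhere-zero $3$-flow.
\end{lem}

\begin{proof}
The edges at each vertex can be divided into pairs of one incoming and one outgoing edge, and triples that are all incoming or all outgoing. Split the vertex into one new vertex for each pair and each triple. The edges now form directed cycles and directed paths, each path running from a source of valency three to a sink of valency three. These paths are the edges of a cubic bipartite graph, which has a perfect matching by K\"onig's theorem. Give the value $-2$ to the edges on the paths of this matching and $1$ to all other edges. Inflow equals outflow at every new vertex, and hence at every original vertex.
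\end{proof}

A \emph{symmetry} of a graph $G$ is a permutation of $V(G)$ preserving the number of edges between any two vertices. Every automorphism induces a symmetry.

Let $\lambda$ be a symmetry of order two without fixed vertices. Call the sets $\{v,\lambda(v)\}$ \emph{fibers}. An edge is a \emph{rung} if its ends form a fiber, and a \emph{rail} otherwise. If $u$ and $v$ lie in different fibers, then $\{u,v\}$ and $\{\lambda(u),\lambda(v)\}$ are disjoint sets spanning equally many edges. So we can fix a partition of the rails into pairs of \emph{twins} such that the twin of an edge joining $u$ and $v$ joins $\lambda(u)$ and $\lambda(v)$. Twins have no common end.

The \emph{quotient} $G_\lambda$ has the fibers as its vertices and the pairs of twins as its edges, each pair joining the two fibers that it meets. This graph has no loops, and for every $v\in V(G)$,
\begin{equation}
\label{cover}
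\text{each edge of $G_\lambda$ at $\{v,\lambda(v)\}$ contains exactly one rail at $v$.}
\end{equation}

\section{A technical lemma}
\label{sec:tech}

\begin{lem}
\label{key}
Let $G$ be a graph of minimum valency at least four. Suppose that $G$ has a symmetry $\lambda$ of order two such that $v$ is adjacent to $\lambda(v)$ for every $v\in V(G)$. Then $G$ has a modulo $3$-orientation.
\end{lem}

\begin{proof}
We orient the edges gradually, subject to one rule: whenever a rail is directed from $u$ to $v$, its twin is at once directed from $\lambda(v)$ to $\lambda(u)$. Rungs may be directed either way. At every stage we then have
\[
\partial(\lambda(v))=-\partial(v)\quad\text{for all } v\in V(G),
\]
so it suffices to achieve $\partial\equiv0\pmod3$ at one vertex of each fiber.

Any set $S$ of at least two unoriented edges at a vertex $v$ can be oriented so as to make $\partial(v)\equiv0\pmod3$. Indeed, the twins of these edges do not meet $v$, and after all but two edges of $S$ have been oriented arbitrarily, the last two can contribute any of $-2,0,2$ to $\partial(v)$. We call this \emph{balancing $v$ with $S$}. It orients only edges that meet the fiber of $v$.

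The components of $G_\lambda$ can be treated separately, so assume that $G_\lambda$ is connected. If there is only one fiber, balance one of its vertices with all the edges. Otherwise take a spanning tree $T$ of $G_\lambda$, rooted at a \emph{leaf}. List the fibers as $F_1,\ldots,F_n$ so that $F_n$ is the root and every other fiber precedes its parent. For each $i$ choose a vertex $v_i\in F_i$ and a rung $r_i$ at $v_i$. Using \eqref{cover}, let $e_i$ be the rail at $v_i$ contained in the edge of $T$ from $F_i$ to its parent if $i<n$, and in the only edge of $T$ at $F_n$ if $i=n$.

\smallskip
\textsf{Step 1.} Balance $v_n$ with all edges at $v_n$ other than $e_n$ and $r_n$. There are at least two of them, since $v_n$ has valency at least four. As $F_n$ is a leaf, this orients no rail contained in an edge of $T$. So every $e_i$ and every $r_i$ remains unoriented.

\smallskip
\textsf{Step 2.} For $i=1,\ldots,n-1$ in turn, balance $v_i$ with all edges at $v_i$ that are still unoriented. These include the two edges $e_i$ and $r_i$, because neither meets $F_1\cup\cdots\cup F_{i-1}$. All edges at $v_i$ are then oriented, so $\partial(v_i)$ never changes again.

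\smallskip
\textsf{Step 3.} Now $r_n$ is the only unoriented edge. Exactly one edge at $v_n$, namely $e_n$, was oriented in Step 2, so $\partial(v_n)\equiv\pm1\pmod3$. Direct $r_n$ so that $\partial(v_n)\equiv0\pmod3$.

\smallskip
All edges are now oriented and $\partial(v_i)\equiv0\pmod3$ for every $i$, as required.
\end{proof}

\section{Proof of Theorem \ref{nil}}
\label{sec:pf}

A nilpotent vertex-transitive group of automorphisms induces a nilpotent transitive group of symmetries. By Lemma~\ref{tutte}, it is therefore enough to prove the following statement: \emph{if a graph $G$ of valency $d\geq4$ has a nilpotent transitive group $\Gamma$ of symmetries, then $G$ has a modulo $3$-orientation.} We use induction on $|V(G)|$.

If $d$ is even, orient each component along an Euler tour. Suppose that $d$ is odd. Then $|V(G)|$ is even, and it divides $|\Gamma|$, so $\Gamma$ has a central involution $\lambda$. Because $\lambda$ is central, the sets
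\[
\{v\mid \lambda(v)=v\}\quad\text{and}\quad\{v\mid \lambda(v)\text{ is adjacent to }v\}
\]
are $\Gamma$-invariant, and so each is empty or equal to $V(G)$. The first is empty since $\lambda\neq1$. If the second is $V(G)$, then Lemma~\ref{key} gives the required orientation.

Otherwise $G$ has no rungs, and $G_\lambda$ has valency $d$ by \eqref{cover}. Since $\lambda$ is central, $\Gamma$ permutes the fibers, and it does so transitively. The number of edges between two fibers in $G_\lambda$ is half the number between them in $G$, and is therefore preserved by $\Gamma$. Thus a homomorphic image of $\Gamma$ is a nilpotent transitive group of symmetries of $G_\lambda$. By induction, $G_\lambda$ has a modulo $3$-orientation. For each of its edges, directed say from $F$ to $F'$, direct both twins from $F$ to $F'$. By \eqref{cover}, the value of $\partial$ at a vertex of $G$ equals its value at the corresponding fiber in $G_\lambda$. Hence we obtain a modulo $3$-orientation of $G$, and Theorem~\ref{nil} is proved. \qed

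\begin{remark}
\label{rem}
The argument also handles the two families of Zhang and Tao \cite{ZT2022}. First, it used only that every homomorphic image of $\Gamma$ of even order has a central involution, which holds whenever $\Gamma$ is the direct product of a $2$-group and a group of odd order. Second, suppose that $|V(G)|$ is twice an odd number and $\Gamma$ is any transitive group of symmetries with a central involution $\lambda$. If $d\geq5$ is odd, then $G_\lambda$ cannot have valency $d$, since its order is odd. So $G$ has rungs and Lemma~\ref{key} applies.
\end{remark}

\end{document}
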